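\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{res}[thm]{Result}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{remark}[thm]{Remark}

\newcommand{\cU}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\F}{\mathbb{F}}

\title{Non-embeddable unitals of every prime power order $q>2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for every prime power $q>2$ there is a unital of order $q$ which cannot be embedded in any projective plane of order $q^2$, Desarguesian or not. When $q$ is a square, the number of isomorphism classes of such unitals is at least exponential in $\sqrt q$. The examples arise from the Hermitian unital by changing the incidences on one block. The obstruction to an embedding comes from linear equivalence of divisors on the Hermitian curve.
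\end{abstract}

\section{Introduction}

A \textit{unital} of order $q$ is a $2$-$(q^3+1,q+1,1)$ design. The basic example is the \textit{Hermitian unital}, formed by the points and secants of a Hermitian curve of $PG(2,q^2)$. Many other unitals have been found as point sets in projective planes of order $q^2$, see \cite{BE}. F.~Piper \cite{Piper} asked whether every unital of order $q$ can be embedded in such a plane. The only unital of order $2$ is the Hermitian one. For $q=3$ a negative answer was given by A.~E.~Brouwer \cite{Brouwer}, and K.~Gr\"uning \cite{Gr1} proved that the smallest Ree unital lies in no plane of order $9$.

For large $q$ the planes of order $q^2$ are not classified, and the known non-embeddability theorems make an assumption on the plane or on its group. H.~L\"uneburg \cite{Lun} showed that a Ree unital of order $q$ has no embedding in a plane of order $q^2$ in which its automorphisms extend to collineations. A.~Montinaro \cite{Mon} extended this to other orders of the plane. G.~P.~Nagy \cite{Nagy} proved that a Ree unital of order $q\geq27$ lies in no plane over a field, and D.~Mez\H{o}fi and G.~P.~Nagy \cite{MN1} gave obstructions to embedding a unital in $PG(2,q^2)$. As far as we know, no infinite family of unitals has been shown to be non-embeddable in \emph{arbitrary} planes of order $q^2$.

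Here we answer Piper's question for all remaining prime powers.

\begin{thm}\label{main}
For every prime power $q\geq4$ there is a unital of order $q$ which cannot be embedded in any projective plane of order less than $q^3-q^2$. Consequently, for a prime power $q$, all unitals of order $q$ are embeddable in planes of order $q^2$ if and only if $q=2$.
\end{thm}

\begin{thm}\label{many}
Let $q=r^2$, with $r$ a prime power. Then at least
$$\frac{2^{\lfloor (r+1)/2\rfloor}-1}{q^{11}}$$
pairwise non-isomorphic unitals of order $q$ cannot be embedded in any projective plane of order less than $q^3-q^2$.
\end{thm}

Some bound on the order of the plane is necessary, since by the recent preprint \cite{EEW} every finite partial plane embeds in a finite projective plane. Table \ref{tab} compares Theorem \ref{main} with the earlier results.

\begin{table}[h]
\centering
\footnotesize
\begin{tabular}{|c|c|c|c|}
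\hline
Order & Unitals & Excluded planes & Reference\\
\hline
$3$ & various, including the Ree unital & all planes of order $9$ & \cite{Brouwer,Gr1}\\
\hline
$3^{2h+1}$ & Ree unitals & order $q^2$, admitting the group & \cite{Lun}\\
\hline
$3^{2h+1}\geq27$ & Ree unitals & planes over a field & \cite{Nagy}\\
\hline
every $q\geq4$ & Constructions \ref{consA}, \ref{consB} & all planes of order $<q^3-q^2$ & Theorem \ref{main}\\
\hline
\end{tabular}
\caption{\footnotesize Non-embeddability results for unitals of prime power order.}\label{tab}
\end{table}

Our unitals are obtained by deleting a block of the Hermitian unital and completing the remaining structure with a different parallelism. This operation was used by T.~Grundh\"ofer, M.~Stroppel and H.~Van Maldeghem \cite{GSV} and by V.~M\"ohler \cite{Moh}. It is studied for general Steiner systems, under the name \textit{paramodification}, in \cite{MN2}. The blocks through a point of a hypothetical plane cover almost all of the unital. By adding them up as divisors on the Hermitian curve, we get a linear equivalence of small degree, and such equivalences are very restricted. The connection between the Hermitian unital and the divisor class group of the curve was studied, for other purposes, by G.~Hiss \cite{Hiss}.

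In Section \ref{sec2} we fix notation. Section \ref{sec3} deals with large partial spreads of the modified unitals, and Section \ref{sec4} derives a necessary condition for an embedding. Theorems \ref{main} and \ref{many} are proved in Sections \ref{sec5} and \ref{sec6}. Section \ref{sec7} contains two further applications and some open problems.

\section{Preliminary results}\label{sec2}

Throughout the paper $q$ is a prime power.

\subsection{Embedded unitals}

A unital $\cU$ of order $q$ has $\beta=q^2(q^2-q+1)$ blocks, and $q^2$ of them pass through each point. A \textit{partial spread} of $\cU$ is a set of pairwise disjoint blocks.

\begin{defn}
An \textit{embedding} of $\cU$ in a projective plane $\Pi$ is an injective map, sending points to points and blocks to lines, which preserves incidence and non-incidence. A line is a \textit{secant} if it is the image of a block, and a \textit{tangent} if it contains exactly one point of $\cU$.
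\end{defn}

For a point $X$ of $\Pi$ outside $\cU$, let $\cS_X$ be the set of blocks whose lines pass through $X$. Clearly $\cS_X$ is a partial spread.

\begin{lem}\label{count}
Let $\cU$ be embedded in a plane $\Pi$ of order $n$, and let $X$ be a point of $\Pi$ outside $\cU$.
\begin{enumerate}
\item If $n<q^3-q^2$, then $n\in\{q^2-1,q^2\}$.
\item If $n=q^2$, then $|\cS_X|=q^2-q$ and $X$ lies on $q+1$ tangents.
\item If $n=q^2-1$, then $|\cS_X|=q^2-q+1$.
\end{enumerate}
\end{lem}

\begin{proof}
Each point of $\cU$ is on $q^2$ secants and $n+1-q^2$ tangents, so $n\geq q^2-1$. The number of lines missing $\cU$ is
$$n^2+n+1-\beta-(q^3+1)(n+1-q^2)=(n-q^2)(n-q^3+q^2).$$
This number is non-negative, which proves 1.

Let $X$ lie on $s$ secants and $t$ tangents, so that $(q+1)s+t=q^3+1$. If $n=q^2$, every line meets $\cU$, hence $s+t=q^2+1$, and 2 follows. If $n=q^2-1$, there are no tangents, and 3 follows.
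\end{proof}

\subsection{Divisors on the Hermitian curve}

Fix $\omega\in\F_{q^2}\setminus\F_q$ and consider the Hermitian curve
$$\cH:\quad X_0X_1^q-X_0^qX_1=(\omega^q-\omega)X_2^{q+1}.$$
Over the algebraic closure of $\F_q$ it is a non-singular plane curve of degree $q+1$. Its $q^3+1$ points in $PG(2,q^2)$ are called \textit{rational}. The line joining two rational points meets $\cH$ in $q+1$ distinct rational points, and these sets are the blocks of the Hermitian unital. The tangent at a rational point $P$ cuts out the divisor $(q+1)P$. For these facts see \cite{BE,HKT}.

We identify a finite set of points of $\cH$ with the divisor given by their sum. The symbol $\sim$ denotes linear equivalence, and $L$ is the divisor cut out by a fixed line. The following properties hold for non-singular plane curves in every characteristic.

\begin{res}[see \cite{Har,HKT}]\label{curves}
\leavevmode
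\begin{enumerate}
\item Every effective divisor linearly equivalent to $L$ is cut out by a line.
\item The divisor cut out on $\cH$ by a plane curve of degree $\deg\cH-3=q-2$ is the divisor of a regular differential.
\item The residues of a differential on $\cH$ have sum zero. In particular, no differential has a simple pole as its only pole.
\end{enumerate}
\end{res}

\subsection{Parallelisms and the unitals $\cU_\pi$}

For column vectors $x,y\in\F_{q^2}^2$ put $[x,y]=x_0y_1-x_1y_0$, and let $V=\F_q^2$. The line $X_2=0$ meets $\cH$ in the block $B$ consisting of the points $P_b=(b_0,b_1,0)$, with $b\in V\setminus\{0\}$.

Put $e=(1,\omega)^T$. Each $x\in\F_{q^2}^2$ equals $ge$ for a unique $2\times2$ matrix $g$ over $\F_q$, and $[x,x^q]=(\omega^q-\omega)\det g$. Hence the map $g\mapsto(ge,1)$ identifies
$$G=SL(2,q)$$
with the set of rational points of $\cH$ outside $B$.

The blocks disjoint from $B$ will be called \textit{long blocks}. Two points $g,g'\in G$ are collinear with $P_b$ if and only if $[ge,b]=[g'e,b]$, that is $[e,g^{-1}b]=[e,g'^{-1}b]$. Since $a\mapsto[e,a]$ is injective on $V$, this means $g^{-1}b=g'^{-1}b$. So the blocks through $P_b$, other than $B$, meet $G$ in the sets
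$$S(a,b)=\{g\in G\mid ga=b\},\qquad a\in V\setminus\{0\}.$$
These sets have size $q$ and will be called \textit{short blocks}. We have $S(a,b)=S(a',b')$ if and only if $(a',b')=\lambda(a,b)$ for some $\lambda\in\F_q^*$. There are $(q+1)(q^2-1)$ short blocks, and each element of $G$ lies in $q+1$ of them.

\begin{lem}\label{meet}
If two distinct short blocks $S(a,b)$ and $S(a',b')$ have a common point, then $[a,a']=[b,b']\neq0$.
\end{lem}

\begin{proof}
If $g$ lies in both, then $[b,b']=[ga,ga']=[a,a']$. If this value were zero, then $a'=\lambda a$ and $b'=\lambda b$ for some $\lambda$, and the blocks would coincide.
\end{proof}

The $q^2-q$ secants through the pole $(0,0,1)$ of the line $X_2=0$ partition $G$ into long blocks. Therefore, as divisors on $\cH$,
\begin{equation}\label{classes}
G\sim(q^2-q)L,\qquad S(a,b)\sim L-P_b,\qquad C\sim L\ \mbox{ for each long block }C.
\end{equation}

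\begin{defn}
A \textit{parallelism} is a partition $\pi$ of the set of short blocks into $q+1$ classes, such that distinct blocks of a class are disjoint. Two parallelisms are \textit{orthogonal} if each class of the first shares exactly $q-1$ blocks with each class of the second.
\end{defn}

As every point of $G$ lies in $q+1$ short blocks, each class of a parallelism is a partition of $G$ and has $q^2-1$ members. For the same reason, any colouring of the short blocks with $q+1$ colours, in which intersecting blocks get different colours, defines a parallelism.

Given $\pi$, adjoin to $G$ one new point for each class, and add this point to every short block of the class. The extended short blocks, the long blocks and the set $B_\infty$ of new points are the blocks of a unital $\cU_\pi$ of order $q$. Indeed, two points of $G$ are joined as before, a point of $G$ is joined to a new point by exactly one block of the corresponding class, and two new points lie only on $B_\infty$. We keep the name short block, and the notation $S(a,b)$, for the extended blocks. In a divisor, however, $S(a,b)$ always stands for the $q$ points in $G$.

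The sets $\cN_b=\{S(a,b)\mid a\in V\setminus\{0\}\}$ are the \textit{natural classes}. They form the \textit{natural parallelism} $\nu$, and $\cU_\nu$ is the Hermitian unital.

\section{Large partial spreads of $\cU_\pi$}\label{sec3}

The first part of the next lemma belongs to the classical theory of pencils of small degree on plane curves, which goes back to M.~Noether. We give a proof valid in all characteristics.

\begin{lem}\label{noether}
Let $q\geq4$ and let $F$ be a set of $m$ rational points of $\cH$, with $1\leq m\leq q+1$. Suppose that $F\sim E$, where $E$ is an effective divisor whose support is disjoint from $F$.
\begin{enumerate}
\item The points of $F$ are collinear and $m\in\{q,q+1\}$.
\item If a rational point $P$ occurs in $E$ with multiplicity at least $2$, then $E=mP$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $f$ be a rational function with divisor $E-F$. Its poles are the points of $F$, and they are simple. We first prove the following claim.
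\begin{itemize}
\item[$(*)$] If $Q\in F$, then $F\setminus\{Q\}$ cannot be covered by at most $q-2$ lines missing $Q$.
\end{itemize}
Otherwise, after adding further lines missing $Q$, we get a curve of degree $q-2$ which contains $F\setminus\{Q\}$ but not $Q$. By 2 of Result \ref{curves}, some regular differential $\eta$ vanishes on $F\setminus\{Q\}$ and not at $Q$. Then the only pole of $f\eta$ is a simple pole at $Q$, against 3 of Result \ref{curves}.

For any $Q\in F$, the set $F\setminus\{Q\}$ can be covered by $m-1$ lines missing $Q$. Hence $(*)$ gives $m\geq q$. Suppose that $F$ is not collinear. There are three cases.
\begin{itemize}
\item $m=q$. Take a line through two points of $F$, and a point $Q\in F$ off this line. The other points of $F\setminus\{Q\}$ need at most $q-3$ further lines.
\item $m=q+1$ and some line contains three points of $F$. Take $Q\in F$ off this line. Again at most $q-3$ further lines are needed.
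\item $m=q+1$ and no three points of $F$ are collinear. Take any $Q\in F$. As $q\geq4$, two lines missing $Q$ cover four points of $F\setminus\{Q\}$, and $q-4$ further lines cover the rest.
\end{itemize}
Each case contradicts $(*)$, so 1 holds.

The line containing $F$ cuts out a divisor $F+R$, with $R$ effective. Then $E+R\sim L$, and by 1 of Result \ref{curves} the divisor $E+R$ is cut out by a line. If $P$ has multiplicity at least $2$ in $E$, this line is the tangent at $P$. Thus $E+R=(q+1)P$, and $E=mP$.
\end{proof}

Two blocks of the same natural class are disjoint in $\cU_\pi$ when they belong to different classes of $\pi$. Such a pair determines the shape of any large partial spread containing it.

\begin{prop}\label{spread}
Let $q\geq4$ and let $\cS$ be a partial spread of $\cU_\pi$ with $|\cS|\geq q^2-q$. Suppose that $\cS$ contains two blocks of a natural class $\cN_b$. Then $\cS$ contains exactly $q$ or $q+1$ short blocks, and all of them belong to $\cN_b$.
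\end{prop}

\begin{proof}
Let $S(a_1,b_1),\ldots,S(a_m,b_m)$ be the short blocks of $\cS$. They meet $B_\infty$ in distinct points, so $B_\infty\notin\cS$ and $2\leq m\leq q+1<q^2-q$. After deleting long blocks if necessary, we may assume $|\cS|=q^2-q$.

Let $F$ be the set of points of $G$ not covered by $\cS$. Then
$$|F|=(q^3-q)-mq-(q^2-q-m)(q+1)=m.$$
The divisor $G$ is the sum of $F$, the $m$ short blocks and $q^2-q-m$ long blocks. By \eqref{classes},
$$(q^2-q)L\sim F+\sum_{i=1}^m(L-P_{b_i})+(q^2-q-m)L,$$
that is,
$$F\sim E,\qquad\mbox{where } E=\sum_{i=1}^mP_{b_i}.$$
The support of $E$ is contained in $B$, so it is disjoint from $F$. By hypothesis, $P_b$ occurs in $E$ at least twice. Lemma \ref{noether} gives $m\in\{q,q+1\}$ and $E=mP_b$.
\end{proof}

\section{A necessary condition for an embedding}\label{sec4}

\begin{lem}\label{gdd}
Let $q\geq3$. Let $\cN$ be a set of size $q^2-1$, divided into $q+1$ possibly empty parts, at least two of which are non-empty. Suppose that some subsets of $\cN$, called pencils, have the following properties:
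\begin{enumerate}
\item each pencil has $q$ or $q+1$ elements, at most one in each part;
\item any two elements in different parts lie in exactly one pencil.
\end{enumerate}
Then every part has size $q-1$.
\end{lem}

\begin{proof}
The average size of a part is $q-1$. Suppose that some part $M$ has size $k\geq q$, and take $x\in\cN\setminus M$. The $k$ pencils joining $x$ to the elements of $M$ are distinct, and any two of them share only $x$. Hence $1+k(q-1)\leq q^2-1$, which forces $k=q$.

Let $y\in M$. The pencils through $y$ partition the $q^2-q-1$ elements of $\cN\setminus M$ into sets of size $q-1$ or $q$. Since $q(q-1)>q^2-q-1$, every element of $M$ lies in at most $q-1$ pencils. Since $q-1$ does not divide $q^2-q-1$, some pencil $K$ through $y$ has size $q+1$.

Now take $y'\in M\setminus\{y\}$. As $y'\notin K$, the $q$ elements of $K\setminus\{y\}$ are joined to $y'$ by $q$ distinct pencils. This is a contradiction.
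\end{proof}

\begin{thm}\label{criterion}
Let $q\geq4$. If $\cU_\pi$ can be embedded in a projective plane of order less than $q^3-q^2$, then either $\pi=\nu$, or $\pi$ is orthogonal to $\nu$.
\end{thm}

\begin{proof}
Let $\cU_\pi$ be embedded in such a plane. By Lemma \ref{count}, we have $|\cS_X|\geq q^2-q$ for every point $X$ outside $\cU_\pi$.

Let $\cN$ be a natural class which is not a class of $\pi$. The classes of $\pi$ divide $\cN$ into $q+1$ parts. As all classes have the same size, at least two parts are non-empty. Two blocks of $\cN$ in different parts are disjoint in $\cU_\pi$, so their lines meet in a point $X$ outside $\cU_\pi$. For each point $X$ obtained in this way, call the set of short blocks in $\cS_X$ a pencil.

By Proposition \ref{spread}, a pencil is a subset of $\cN$ of size $q$ or $q+1$. Its blocks are disjoint in $\cU_\pi$, so they lie in different parts. Two lines meet in only one point, so two blocks in different parts lie in exactly one pencil. By Lemma \ref{gdd}, $\cN$ shares $q-1$ blocks with every class of $\pi$.

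If $\pi\neq\nu$, such a natural class $\cN$ exists. Every class of $\pi$ then meets $\cN$ and differs from it, so no class of $\pi$ is natural. Hence the argument applies to all natural classes, and $\pi$ is orthogonal to $\nu$.
\end{proof}

\begin{remark}\label{flat}
Both alternatives occur. Colouring $S(a,b)$ with the point $\langle a\rangle$ of $PG(1,q)$ gives a parallelism orthogonal to $\nu$. The resulting unital is the one of Gr\"uning \cite{Gr2}, which lies in the Hall plane of order $q^2$ and in its dual, see \cite{GSV}.
\end{remark}

\section{Proof of Theorem \ref{main}}\label{sec5}

It remains to find parallelisms which are neither equal nor orthogonal to $\nu$.

\subsection{The case $q$ odd or a square}

The short blocks are the cosets of the Sylow $p$-subgroups of $G$, where $p$ is the characteristic. The next construction follows an idea of M\"ohler \cite{Moh}, who mixed left and right cosets to obtain one class of parallelisms for odd $q$ and one for square $q$. We state it with a free parameter $D$, which is needed for Theorem \ref{many}.

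\begin{cons}\label{consA}
Let $\sigma$ be an automorphism of $\F_q$, acting coordinatewise on $V$. Let $D\subseteq\F_q^*$ satisfy
\begin{equation}\label{condD}
D^\sigma=D,\qquad \lambda^\sigma\lambda D=D\quad\mbox{for all }\lambda\in\F_q^*.
\end{equation}
Colour the short blocks with the points of $PG(1,q)$ by
$$S(a,b)\longmapsto
\begin{cases}
\langle a^\sigma\rangle & \mbox{if } [a^\sigma,b]\in D,\\
\langle b\rangle & \mbox{if } [a^\sigma,b]\notin D.
\end{cases}$$
By \eqref{condD}, the colour does not change if $(a,b)$ is replaced by $\lambda(a,b)$. Let $\pi_{\sigma,D}$ be the partition into colour classes.
\end{cons}

\begin{prop}\label{propA}
The partition $\pi_{\sigma,D}$ is a parallelism. If $0<|D|<q-1$, it is neither equal nor orthogonal to $\nu$.
\end{prop}

\begin{proof}
Suppose that two distinct blocks $S(a,b)$ and $S(a',b')$ of the same colour intersect. Put $c=[a^\sigma,b]$ and $c'=[a'^\sigma,b']$. If both $c$ and $c'$ are in $D$, then $[a,a']=0$. If neither is in $D$, then $[b,b']=0$. Both cases contradict Lemma \ref{meet}.

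So we may assume $c\in D$ and $c'\notin D$. Then $\langle b'\rangle=\langle a^\sigma\rangle$, and after rescaling $(a',b')$ we have $b'=a^\sigma$. Lemma \ref{meet} gives $[a',a]=[b',b]=c$. Hence
$$c'=[a'^\sigma,a^\sigma]=c^\sigma\in D,$$
a contradiction. Thus $\pi_{\sigma,D}$ is a parallelism.

Now let $u,b\in V$ be linearly independent. The block $S(a,b)$ has colour $\langle u\rangle$ if and only if $a^\sigma=\lambda u$ with $\lambda[u,b]\in D$. So exactly $|D|$ blocks of $\cN_b$ have colour $\langle u\rangle$. If $0<|D|<q-1$, this number is none of $0$, $q-1$, $q^2-1$, and the second assertion follows.
\end{proof}

\subsection{The case $q$ even}

\begin{cons}\label{consB}
Let $q$ be even, and choose $\delta\in\F_q$ such that $T^2+T+\delta$ is irreducible over $\F_q$. The quadratic form $Q(a)=a_0^2+a_0a_1+\delta a_1^2$ has no non-trivial zero on $V$, and
$$Q(a+a')=Q(a)+Q(a')+[a,a'].$$
Colour the short blocks with the elements of $\F_q\cup\{\infty\}$ by
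$$S(a,b)\longmapsto
\begin{cases}
\infty & \mbox{if } b_1=0,\\[1mm]
\dfrac{Q(a)+b_0b_1}{b_1^2} & \mbox{if } b_1\neq0,
\end{cases}$$
where $b=(b_0,b_1)^T$. The colour is invariant under rescaling of $(a,b)$. Let $\pi_Q$ be the partition into colour classes.
\end{cons}

\begin{prop}\label{propB}
The partition $\pi_Q$ is a parallelism. If $q\geq4$, it is neither equal nor orthogonal to $\nu$.
\end{prop}

\begin{proof}
The blocks of colour $\infty$ form a natural class, so they are pairwise disjoint in $G$. Suppose that two distinct blocks $S(a,b)$ and $S(a',b')$ with the same colour in $\F_q$ intersect. We may take $b_1=b_1'=1$. By Lemma \ref{meet},
$$Q(a)+Q(a')=b_0+b_0'=[b,b']=[a,a']\neq0.$$
Then $Q(a+a')=0$, so $a=a'$ and $[a,a']=0$, a contradiction. Thus $\pi_Q$ is a parallelism.

Since $\pi_Q$ and $\nu$ have a class in common, they are not orthogonal. For $b=(0,1)^T$, the blocks of $\cN_b$ receive all the $q-1$ colours in $\F_q^*$. Hence $\pi_Q\neq\nu$ when $q\geq4$.
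\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $q\geq4$. If $q$ is odd, take $\pi=\pi_{\sigma,D}$, where $\sigma$ is the identity and $D$ is the set of non-zero squares of $\F_q$. If $q$ is even, take $\pi=\pi_Q$. By Propositions \ref{propA} and \ref{propB} and Theorem \ref{criterion}, the unital $\cU_\pi$ lies in no plane of order less than $q^3-q^2$. In particular it lies in no plane of order $q^2$.

For $q=3$, a unital which lies in no plane of order $9$ is given in \cite{Brouwer,Gr1}. For $q=2$, the only unital is the affine plane of order $3$, which is the Hermitian unital of $PG(2,4)$.
\end{proof}

\section{The number of isomorphism classes}\label{sec6}

Let $\Gamma$ be the group of all permutations of $G$ which preserve the set of long blocks and the set of short blocks. It acts on the parallelisms, and $\cU_{\pi^\gamma}\cong\cU_\pi$ for all $\gamma\in\Gamma$. We shall use the following theorem of M.~E.~O'Nan.

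\begin{res}[\cite{ONan}]\label{onan}
For $q=p^h>2$, the automorphism group of the Hermitian unital is $P\Gamma U(3,q)$. It is transitive on blocks and has order $2hq^3(q^3+1)(q^2-1)$.
\end{res}

\begin{lem}\label{iso}
Let $q\geq4$ and let $\pi$ be a parallelism. Then fewer than $2q^{11}$ parallelisms $\pi'$ satisfy $\cU_{\pi'}\cong\cU_\pi$.
\end{lem}

\begin{proof}
For each such $\pi'$, fix an isomorphism $\varphi_{\pi'}:\cU_{\pi'}\to\cU_\pi$. There are $\beta$ possibilities for the image of $B_\infty$. If $\pi'$ and $\pi''$ give the same image, then $\varphi_{\pi''}^{-1}\circ\varphi_{\pi'}$ induces an element of $\Gamma$ taking $\pi'$ to $\pi''$. So the number in question is at most $\beta|\Gamma|$.

Every parallelism in the $\Gamma$-orbit of $\nu$ gives a copy of the Hermitian unital, which embeds in $PG(2,q^2)$. By Theorem \ref{criterion}, it is equal or orthogonal to $\nu$. As $\Gamma$ preserves orthogonality, any two distinct members of the orbit are orthogonal.

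To a parallelism we associate the space of real functions on the short blocks which are constant on its classes and have sum zero. This space has dimension $q$, and orthogonal parallelisms give orthogonal spaces. Hence the orbit of $\nu$ has at most $(q+1)(q^2-1)/q<q^2+q$ members.

The stabilizer of $\nu$ in $\Gamma$ is isomorphic to the stabilizer of $B_\infty$ in $Aut(\cU_\nu)$. By Result \ref{onan} and the inequality $2h\leq q$,
$$\beta|\Gamma|<(q^2+q)\cdot2hq^3(q^3+1)(q^2-1)<(q^2+q)q^9<2q^{11}.$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{many}]
Let $\sigma$ be the map $x\mapsto x^r$. The elements $\lambda^\sigma\lambda$ with $\lambda\in\F_q^*$ form the group $\F_r^*$, and $\sigma$ acts by inversion on the cyclic group $\F_q^*/\F_r^*$ of order $r+1$. Inversion has $k=\lfloor(r+1)/2\rfloor+1$ orbits on this group. Hence $2^k-2$ sets $D$ satisfy \eqref{condD} and $0<|D|<q-1$. By Proposition \ref{propA} and Theorem \ref{criterion}, none of the corresponding unitals embeds in a plane of order less than $q^3-q^2$.

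The block $S(a,a^\sigma)$ has colour $\langle a^\sigma\rangle$ for every $D$, so the partition $\pi_{\sigma,D}$ determines the colouring. The colouring determines $D$, because $[a^\sigma,b]\in D$ exactly when the colour of $S(a,b)$ is different from $\langle b\rangle$. Thus we have $2^k-2$ distinct parallelisms. By Lemma \ref{iso}, they give at least $(2^k-2)/(2q^{11})$ isomorphism classes of unitals.
\end{proof}

\section{Dual unitals and strongly regular graphs}\label{sec7}

Let $\cU$ be embedded in a plane $\Pi$ of order $q^2$. The \textit{feet} of a point $X\notin\cU$ are the $q+1$ points of $\cU$ whose tangents pass through $X$. The tangents and the points outside $\cU$ are the points and blocks of the \textit{dual unital}, which is embedded in the dual plane of $\Pi$. For the Hermitian unital, linear equivalence shows that the dual does not depend on the plane.

\begin{prop}\label{feet}
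Let the Hermitian unital be embedded in an arbitrary projective plane of order $q^2$. Then the feet of every point outside the unital form a block, and the dual unital is isomorphic to the Hermitian unital.
\end{prop}

\begin{proof}
Let $F$ be the set of feet of $X$, viewed as a set of rational points of $\cH$. By \eqref{classes}, the sum $G+B$ of all rational points is linearly equivalent to $(q^2-q+1)L$. It is also the sum of $F$ and the $q^2-q$ blocks of $\cS_X$. Hence $F\sim L$, and $F$ is a block by 1 of Result \ref{curves}.

Two tangents meet in one point, so $X\mapsto F$ is injective. There are $\beta$ points outside the unital, so this map is a bijection onto the set of blocks. Sending each tangent to its point of contact is therefore an isomorphism from the dual unital to the Hermitian unital.
\end{proof}

The \textit{block graph} of a unital has the blocks as vertices, two of them being adjacent when they meet. It is strongly regular with parameters
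\begin{equation}\label{srg}
\big(q^2(q^2-q+1),\ (q+1)(q^2-1),\ 2(q^2-1),\ (q+1)^2\big).
\end{equation}
The \textit{tangent graph} of a unital in a plane of order $q^2$ has the points outside the unital as vertices, two of them being adjacent when they lie on a tangent. It is the block graph of the dual unital. For the Hermitian curve it is the graph $NU(3,q^2)$.

\begin{cor}
For every prime power $q\geq4$ there is a strongly regular graph with parameters \eqref{srg} which is not the tangent graph of any unital in any projective plane of order $q^2$.
\end{cor}

\begin{proof}
By a theorem of M.~De Boeck \cite[Theorem 6.4]{DeB}, in a unital of order $q\geq3$ any $q^2$ pairwise intersecting blocks pass through a common point. So the points of a unital can be recovered as the cliques of size $q^2$ in its block graph, as is done for automorphisms in \cite[Section 7.4]{Sma}. Hence unitals with isomorphic block graphs are isomorphic.

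Take a unital as in Theorem \ref{main}. If its block graph were a tangent graph, the unital would be isomorphic to a dual unital, and so it would embed in a plane of order $q^2$.
\end{proof}

Our method needs blocks which are, up to one point, line sections of the Hermitian curve. It says nothing about the Ree unitals, and it does not decide the orthogonal case of Theorem \ref{criterion}. The following questions remain open.

\begin{prob}
\leavevmode
\begin{itemize}
\item Are the Hermitian unital and the unital of Remark \ref{flat} the only unitals $\cU_\pi$ which embed in a plane of order $q^2$?
\item Can the Hermitian unital be embedded in a non-Desarguesian plane of order $q^2$?
\item Can a Ree unital of order $q\geq27$ be embedded in a plane of order $q^2$?
\end{itemize}
\end{prob}

\end{document}
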